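# Realizing $U_q(\mathfrak g)$ in its module algebras: a gluing criterion and the sharp bound for even quantum Euclidean spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cerchiai, Fiore and Madore mapped the cross product of the quantum Euclidean space $\mathbb R^N_q$ with either Borel subalgebra of $U_q(\mathfrak{so}_N)$ to a small extension of $\mathbb R^N_q$, and glued the two maps for odd $N$. We extend the construction to every semisimple $\mathfrak g$ and every module algebra birational, as a graded algebra, to a one-parameter quantum torus. We give a necessary and sufficient condition for gluing. The obstruction is a canonical partial isometry of the Dynkin diagram, and every partial isometry occurs. A nontrivial obstruction forces a jump in Gelfand–Kirillov dimension. In particular, for even $N$ the least dimension of an extension of $\mathbb R^N_q$ admitting the glued homomorphism is exactly $2N-1$.

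## 1. Introduction

Let $A$ be a module algebra over $U=U_q(\mathfrak g)$. A *realization* of $A$ is an algebra $B\supseteq A$ with a homomorphism
$$\varphi:A\rtimes U\to B,\qquad \varphi|_A=\mathrm{id}.$$
The action then extends to $B$ by $h(b)=\varphi(h_{(1)})\,b\,\varphi(Sh_{(2)})$, and $\varphi$ extends to a homomorphism $B\rtimes U\to B$ that is the identity on $B$. One can always take $B=A\rtimes U$. The question is how small $B$ can be.

### 1.1 Known results

Cerchiai, Fiore and Madore [CFM, Theorems 1–3] enlarged $\mathbb R^N_q$ to an algebra $\mathcal A_N$ by adjoining some inverses and square roots, a dilatation and, for even $N$, one Cartan generator. They constructed homomorphisms $\varphi^\pm:\mathcal A_N\rtimes U_q^\pm(\mathfrak{so}_N)\to\mathcal A_N$ for the two Borel subalgebras. These glue to a realization for odd $N$, but not for even $N$. For even $N$, a realization is known in an extension of the quantum Heisenberg algebra, which has $N$ coordinates and $N$ derivatives [F1].

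The unbraiding theorem of Fiore, Steinacker and Wess [FSW] and the decoupling theorem of Fiore [F2] take the existence of such maps as a hypothesis. In the other direction, particular module algebras have been built from $U$ or its twisted forms: even-dimensional spheres by Mudrov [M], rank-one homogeneous spaces by De Commer [DC], and flag manifolds and symmetric spaces by De Commer and Matassa [DM]. Innerness of a single skew derivation after localization is studied in [C, Jo].

To my knowledge, no general gluing criterion was known, and it was open how far $\mathbb R^{2n}_q$ must be enlarged.

### 1.2 Setting

We work over $\mathbb C$, with $q\neq0$ not a root of unity. Fix $\log q$, so that $q^x\ne1$ for rational $x\neq0$. Let $\mathfrak g$ be semisimple, with simple roots $\alpha_i$ ($i\in I$), root lattice $Q$, weight lattice $P$ and half-sum of positive roots $\rho$. Give $\mathfrak h=\mathbb Q\otimes Q$ an invariant positive definite rational form, and put $q_{ij}=q^{(\alpha_i,\alpha_j)}$. Fix a lattice $\Lambda$ with $Q\subseteq\Lambda\subset\mathfrak h$.

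The algebra $U$ is generated by group-like elements $K_\beta$ ($\beta\in\Lambda$) and elements $E_i,F_i$ of weights $\pm\alpha_i$. With $K_i=K_{\alpha_i}$, they satisfy the quantum Serre relations and
$$E_iF_j-q_{ij}^{-1}F_jE_i=\delta_{ij}(K_i^2-1),\qquad \Delta X=X\otimes1+K_i\otimes X\quad(X=E_i,F_i).$$
Our $F_i$ is a scalar multiple of the usual $F_iK_i$. Right actions, as used in [CFM], are converted to left actions by the anti-automorphism $E_i\leftrightarrow F_i$, $K_\beta\mapsto K_\beta$.

"Graded" means $\mathfrak h$-graded. On a graded algebra put $\sigma_\beta(a)=q^{(\beta,\mu)}a$ for $a$ of weight $\mu$, and $\sigma_i=\sigma_{\alpha_i}$. A *module domain* is a graded Ore domain $A$ that is a $U$-module algebra on which $K_\beta$ acts as $\sigma_\beta$.

Taking leading terms for an ordering of $\mathfrak h$ shows that the nonzero homogeneous elements of $A$ form an Ore set. Let $D$ be the localization at this set. Skew derivations extend uniquely to $D$, and therefore so does the action of $U$ (see (2) below).

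Call $A$ *split* if there are $e_i,f_i\in D$ of weights $\pm\alpha_i$ such that
$$E_i(a)=e_ia-\sigma_i(a)e_i,\qquad F_i(a)=f_ia-\sigma_i(a)f_i\qquad(a\in D).\tag{1}$$
No relations among these elements are assumed. Put
$$z_{ij}=e_if_j-q_{ij}^{-1}f_je_i+\delta_{ij}.$$

A *partial isometry* is a bijection $\tau$ between two subsets of $I$ with $(\alpha_{\tau i},\alpha_{\tau k})=(\alpha_i,\alpha_k)$. We write $\tau=\mathrm{id}$ only for the identity of all of $I$.

### 1.3 Results

**Theorem 1.** *Let $N\ge3$. The least Gelfand–Kirillov dimension of a realization of $\mathbb R^N_q$ is $N$ for odd $N$, and $2N-1$ for even $N$. For even $N$ it is attained by a quantum torus.*

The odd case is due to [CFM]. The even case is new, and its lower bound holds for arbitrary algebras $B$. It follows from three general theorems.

**Theorem 2.** *Let $A$ be a module domain.*

*(a) Suppose $\operatorname{Frac}A$ is generated as a division algebra by nonzero homogeneous $t_1,\dots,t_m\in D$ with $t_at_b\in q^{\mathbb Q}t_bt_a$. Then $A$ is split.*

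*(b) If $A$ is split, the $e_i$ and the $f_i$ are unique and satisfy the Serre relations. The set $\{(i,j):z_{ij}\neq0\}$ is the graph of a partial isometry $\tau_A$.*

*(c) Let $A$ be split and let $I_0$ be the fixed-point set of $\tau_A$. Then*
$$\widetilde D=(D\rtimes\Lambda)/(K_i^2-z_{ii}:i\in I_0)$$
*contains $D$. The assignments $E_i\mapsto e_i$, $F_i\mapsto f_i$, $K_\beta\mapsto K_\beta$ define homomorphisms $\varphi^\pm:D\rtimes U^\pm_{I_0}\to\widetilde D$ that are the identity on $D$. Here $U^+_{I_0}$ is the parabolic subalgebra generated by all $K_\beta$, all $E_i$ and the $F_j$ with $j\in I_0$, and $U^-_{I_0}$ is the opposite one.*

*(d) Every partial isometry equals $\tau_A$ for some finitely generated split $A$ with locally finite action and finite GK dimension.*

By [C], part (a) covers every quantum nilpotent algebra whose generators are weight vectors and whose commutation constants are powers of $q$. Examples are quantum matrices, quantum Schubert cells, and quantum Euclidean and symplectic spaces. For $\mathbb R_q^{2n}$ with $n\geq 3$, part (c) extends the Borel maps of [CFM] to strictly larger parabolic subalgebras.

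**Theorem 3 (gluing criterion).** *For any module domain $A$ the following are equivalent.*

*(i) $A$ is split and $\tau_A=\mathrm{id}$.*

*(ii) $D$ has a realization that is a finitely generated left $D$-module.*

*If the action on $A$ is locally finite and $\operatorname{GKdim}A<\infty$, they are also equivalent to:*

*(iii) $A$ has a realization $B$ with $\operatorname{GKdim}B=\operatorname{GKdim}A$.*

Let $d(\mathfrak g)$ be the minimum over $j\in I$ of the number of positive roots involving $\alpha_j$. This is the least dimension of a nontrivial partial flag variety.

**Theorem 4 (gap and rigidity).** *Let $A$ be split with $\operatorname{GKdim}A<\infty$, and let $(B,\varphi)$ be a realization.*

*(a) If $\tau_A\ne\mathrm{id}$, then $\operatorname{GKdim}B\ge\operatorname{GKdim}A+d(\mathfrak g)$.*

*(b) If $B$ is a domain and $\operatorname{GKdim}B<\operatorname{GKdim}A+d(\mathfrak g)$, then $\varphi(E_i)=e_i$, $\varphi(F_i)=f_i$ and $\varphi(K_i^2)=z_{ii}$ in $\operatorname{Frac}B$.*

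*(c) If $\mathfrak g=\mathfrak{so}_{2n}$, $n\ge2$, and $\tau_A$ is the diagram automorphism exchanging $n-1$ and $n$, then $\operatorname{GKdim}B\ge\operatorname{GKdim}A+2n-1$.*

The bound in (a) is attained for every $\mathfrak{sl}_{n+1}$, and the bound in (c) for every $n$.

Partial isometries are also called generalized Belavin–Drinfeld triples. They occur in the classification of Lagrangian subalgebras of $\mathfrak g\oplus\mathfrak g$, due to Karolinsky (see [EL]). This is a Poisson analogue of Theorem 2(b), but we do not use it.

We use standard facts about GK dimension [KL], for instance that a domain of finite GK dimension is Ore. Finite-dimensional weight modules over $U$ are semisimple, and the simple modules $V(\nu)$ have the classical characters [Ja, KS]. We write $u(m)\gtrsim v(m)$ if $u(m)\ge c\,v(m)$ for some $c>0$ and all large $m$.

## 2. Relators and normal elements

Let $\widetilde U$ be the Hopf algebra obtained by omitting the Serre relations and the $E$–$F$ relations from the presentation of $U$. By a *relator* we mean a Serre polynomial in the $E_i$, a Serre polynomial in the $F_i$, or one of the polynomials $r_{ij}=E_iF_j-q_{ij}^{-1}F_jE_i$. Put $|E_i|=|F_i|=\alpha_i$ and extend additively. Every relator $\Phi$ satisfies
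$$\Delta\Phi=\Phi\otimes1+K_{|\Phi|}\otimes\Phi\quad\text{in }\widetilde U\otimes\widetilde U.\tag{2}$$
For Serre polynomials this is [Ja, Lemma 4.10], with $q$ replaced by $q^{-1}$ for the $F_i$. For $r_{ij}$ the four cross terms cancel in pairs. So relators act as skew derivations on any $\widetilde U$-module algebra.

A *family* $x$ in an algebra assigns an element $x_X$ to each letter $X\in\{E_i,F_i\}$.

**Lemma 1.** *Let $\Phi$ be a relator.*

*(a) Let $x$ be a family in a graded algebra $R$, with $x_X$ of the same weight as $X$. Let $\widetilde U$ act on $R$ by $K_\beta=\sigma_\beta$ and $X(a)=x_Xa-\sigma_{|X|}(a)x_X$. Then $\Phi$ acts by $a\mapsto\Phi(x)a-\sigma_{|\Phi|}(a)\Phi(x)$.*

*(b) If two families satisfy $y_Xx_Y=q^{(|X|,\operatorname{wt}Y)}x_Yy_X$ for all letters $X,Y$, then $\Phi(x+y)=\Phi(x)+\Phi(y)$.*

*Proof.* (a) The homomorphism $\psi:\widetilde U\to R\rtimes\Lambda$ with $X\mapsto x_X$ and $K_\beta\mapsto K_\beta$ satisfies $\psi(h)a=h_{(1)}(a)\psi(h_{(2)})$ for generators $h$, hence for all $h$. Take $h=\Phi$.

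(b) The elements $x_X=X\otimes1$ and $y_X=K_{|X|}\otimes X$ satisfy the stated relations. They satisfy no others, because the monomials $x\cdots x\,y\cdots y$ are linearly independent. For these elements the assertion is (2). ∎

We also use two elementary observations.

**(S)** Serre polynomials are invariant up to sign under reversal of words. Moreover, let $u_i$ satisfy the Serre relations, and let $g_i$ be commuting elements with $g_iu_j=q_{ij}^{\pm1}u_jg_i$ for a fixed sign. Then the $g_iu_i$ satisfy the Serre relations, since all words in one relation acquire the same left factor.

An element $z$ of a graded algebra $R$ has *type* $(\lambda,\mu)\in\mathfrak h\times\mathfrak h$ if
$$\operatorname{wt}z=\lambda-\mu,\qquad za=\sigma_{\lambda+\mu}(a)z\quad(a\in R).$$
Zero has every type. Types add under multiplication and change sign under inversion.

**Lemma 2.** *Let $A$ be a module domain, and let $z,z'\in D$ be nonzero of types $(\lambda,\mu)$ and $(\lambda',\mu')$.*

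*(a) $(\lambda,\lambda')=(\mu,\mu')$. In particular $(\lambda,\lambda)=(\mu,\mu)$.*

*(b) Whenever its denominator is nonzero, each of the following elements satisfies the corresponding identity in (1):*
$$e_i=\frac{E_i(z)z^{-1}}{1-q^{2(\alpha_i,\lambda)}},\qquad f_i=\frac{F_i(z)z^{-1}}{1-q^{-2(\alpha_i,\mu)}}.\tag{3}$$

*Proof.* (a) Moving $z$ past $z'$ and back multiplies $zz'\neq0$ by $q$ to the power
$$(\lambda+\mu,\lambda'-\mu')+(\lambda'+\mu',\lambda-\mu)=2(\lambda,\lambda')-2(\mu,\mu').$$

(b) Let $X=E_i$ or $F_i$, and put $b=\sigma_{\lambda+\mu}(a)$ and $y=X(z)z^{-1}$. Apply $X$ to $za=bz$, use $zX(a)=q^{\pm(\alpha_i,\lambda+\mu)}X(b)z$, and multiply on the right by $z^{-1}$. This gives
$$yb+q^{(\alpha_i,\lambda-\mu)\pm(\alpha_i,\lambda+\mu)}X(b)=X(b)+\sigma_i(b)y,$$
which is the claim. ∎

A *system* in a graded algebra $R$ is a family $(e_i,f_i)$ of weights $\pm\alpha_i$ that satisfies the Serre relations and for which each $r_{ij}(e,f)+\delta_{ij}$ has type $(\alpha_i,\alpha_j)$. Here $R$ need not be a domain. The last part of the next lemma follows the computation of Joseph and Letzter for $K_{-2\lambda}\in U$ [JL].

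**Lemma 3.** *A system makes $R$ a $U$-module algebra, with action $\triangleright$ given by the formulas of Lemma 1(a). If $z\in R$ has type $(\lambda,\mu)$, then*
$$\begin{aligned}E_i\triangleright(e_i^mz)&=\big(1-q^{(\alpha_i,\,m\alpha_i+2\lambda)}\big)e_i^{m+1}z,\\ F_i\triangleright(f_i^mz)&=\big(1-q^{-(\alpha_i,\,m\alpha_i+2\mu)}\big)f_i^{m+1}z.\end{aligned}\tag{4}$$
*If $-\lambda$ and $-\mu$ are dominant integral, then $U\triangleright z$ is finite-dimensional.*

*Proof.* By Lemma 1(a), the Serre polynomials act as $0$ and $r_{ij}$ acts as $\delta_{ij}(\sigma_i^2-1)$. Formula (4) follows directly from the definitions.

In the last case, (4) shows that a power of each $E_i$ and each $F_i$ kills $z$. Hence $U\triangleright z$ is integrable. By the braid group action, all root vectors act locally nilpotently on it, and the PBW theorem gives finite dimension. ∎

## 3. Proof of Theorem 2

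**(a)** For $v,w\in\mathbb Z^m$ write $t^vt^w=q^{\omega(v,w)}t^wt^v$, where $\omega$ is a rational alternating form. Fix $i$ and put $\ell(v)=(\alpha_i,\operatorname{wt}t^v)$.

If $\ell(v)\neq0$ for some $v$ in the radical of $\omega$, then $z=t^v$ is central. It has type $(\gamma/2,-\gamma/2)$, where $\gamma=\operatorname{wt}z$ and $(\alpha_i,\gamma)\ne0$.

Otherwise $M\ell=\omega(v,\cdot)$ for some $v\in\mathbb Z^m$ and some integer $M>0$. Then conjugation by $z=t^v$ is $\sigma_{M\alpha_i}$, and $\gamma=\operatorname{wt}z$ satisfies $(\alpha_i,\gamma)=\ell(v)=0$. The type of $z$ is $\frac12(M\alpha_i+\gamma,\,M\alpha_i-\gamma)$.

In both cases the two denominators in (3) are nonzero.

**(b)** Two choices of $e_i$ differ by an element of type $(\alpha_i,0)$, which vanishes by Lemma 2(a). A Serre polynomial $\Phi$ in the $E_i$ acts as zero on $D$. By Lemma 1(a), $\Phi(e)$ therefore has type $(|\Phi|,0)$, so it vanishes too. For the $f_i$ the corresponding types are $(0,\alpha_i)$ and $(0,|\Phi|)$.

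The relator $r_{ij}$ acts as $\delta_{ij}(\sigma_i^2-1)$, so Lemma 1(a) shows that
$$z_{ij}\ \text{has type}\ (\alpha_i,\alpha_j).\tag{5}$$
If $z_{ij}\neq0\neq z_{kl}$, Lemma 2(a) gives $(\alpha_i,\alpha_k)=(\alpha_j,\alpha_l)$, together with $|\alpha_i|=|\alpha_j|$ and $|\alpha_k|=|\alpha_l|$. Hence $|\alpha_i-\alpha_k|=|\alpha_j-\alpha_l|$, so $i=k$ if and only if $j=l$.

**(c)** For $i\in I_0$, the unit $c_i=K_i^{-2}z_{ii}$ is central in $D\rtimes\Lambda$ by (5). Let $\beta$ run over representatives of $\Lambda/\sum_{i\in I_0}2\mathbb Z\alpha_i$. The products of the $K_\beta$ with Laurent monomials in the $c_i$ form a $D$-basis of $D\rtimes\Lambda$. So these $K_\beta$ form a $D$-basis of $\widetilde D$.

By the triangular decomposition, $U_{I_0}^\pm$ is presented by the defining relations of $U$ that involve only its generators. The Serre relations hold by (b). If $i$ or $j$ lies in $I_0$, then $z_{ij}=\delta_{ij}K_i^2$ in $\widetilde D$, which gives the $E$–$F$ relations. The cross relations with $D$ are (1).

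**(d)** Let $\mathcal B$ be the subalgebra of $U$ generated by the $E_i,F_i,K_i^2$, modulo the normal elements $K_i^2$. This is Kashiwara's $q$-boson algebra [Ka]. Its generators $e_i',f_i'$ satisfy the Serre relations and $r_{ij}(e',f')=-\delta_{ij}$. Let $\bar e_i,\bar f_i$ be the generators of $\mathcal B^{\rm op}$, so that
$$q_{ij}^{-1}\bar e_i\bar f_j-\bar f_j\bar e_i=\delta_{ij}.$$

Filter $\mathcal B\otimes\mathcal B^{\rm op}$ by degree. By the triangular decomposition, the associated graded algebra is a bicharacter twist of the positive part of $U_q(\mathfrak g^{\oplus4})$. It is therefore a domain of polynomial growth.

Let $\tau$ be a partial isometry. For $i\in\operatorname{dom}\tau$, adjoin commuting skew polynomial variables $b_i$ of weight $\alpha_i-\alpha_{\tau i}$, with
$$b_i(u\otimes v)=(\sigma_{\tau i}u\otimes\sigma_iv)\,b_i.$$
Then take the cross product with $Q$, where $K_\beta$ acts by $\sigma_\beta$. The result $\mathcal D$ is a domain of finite GK dimension.

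Put $e_i''=K_i\bar e_i$ and $f''_{\tau i}=b_i\bar f_i$ for $i\in\operatorname{dom}\tau$, and let all other $e''_i,f''_j$ be zero. These elements satisfy the Serre relations, by (S) and because $\tau$ is an isometry. For $i,j\in\operatorname{dom}\tau$,
$$r_{i,\tau j}(e'',f'')=K_ib_j\,(q_{ij}^{-1}\bar e_i\bar f_j-\bar f_j\bar e_i)=\delta_{ij}K_ib_i.$$
By Lemma 1(b), the elements $e_i=e_i'+e_i''$ and $f_i=f_i'+f_i''$ satisfy the Serre relations. For them, $z_{i,\tau i}=K_ib_i$ and all other $z_{ij}$ vanish.

Let $R\subset\mathcal D$ be generated by the $e_i,f_i$ and $\kappa=K_{-2\rho}$. We have $b_iw=\sigma_{\tau i}(w)b_i$ for all $w\in R$:

- For $e'_j$ and $f'_j$ this is the definition.
- For $e_j''$ the exponent of $q$ is $-(\alpha_j,\alpha_i-\alpha_{\tau i})+(\alpha_i,\alpha_j)=(\alpha_{\tau i},\alpha_j)$.
- For $f''_{\tau j}$ the exponent is $-(\alpha_i,\alpha_j)=-(\alpha_{\tau i},\alpha_{\tau j})$.
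- For $\kappa$ it follows from $(2\rho,\alpha_i-\alpha_{\tau i})=0$.

So $(e,f)$ is a system in $R$. The element $\kappa$ has type $(-\rho,-\rho)$. By Lemma 3, $U\triangleright\kappa$ is finite-dimensional and contains $e_i\kappa$ and $f_i\kappa$. Let $A$ be the subalgebra it generates. Then $A$ has finite GK dimension, so it is Ore, and its action is locally finite. Its localization $D$ contains the $e_i$ and $f_i$. Hence $A$ is split and $\tau_A=\tau$. ∎

## 4. The growth of a realization

Let $(B,\varphi)$ be a realization of a module domain $A$. Let $J$ be the ideal of $D\rtimes U$ generated by $\ker\varphi$. Since $D\rtimes U=DU=UD$, each element of $J$ has the form $s^{-1}xt^{-1}$, with $x\in\ker\varphi$ and nonzero homogeneous $s,t\in A$. As $A\cap\ker\varphi=0$, we get $1\notin J$. Put
$$\bar B=(D\rtimes U)/J\ne0.$$
The ideal $J$ is graded, being stable under conjugation by the $K_\beta$. Nonzero homogeneous elements of $D$ are invertible. Hence $D$ embeds in $\bar B$, and every graded $D$-module is free.

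Let $U_1$ be the span of $1$, the $E_i$, the $F_i$, and the $K_{\pm\beta}$ for $\beta$ in a finite generating set of $\Lambda$ containing the simple roots. Let $\bar B_m$ be the image of $DU_1^m$, and let $\operatorname{rk}(m)$ be its rank as a left $D$-module. Since $U_1D\subseteq DU_1$, the $\bar B_m$ form an exhaustive algebra filtration.

**Lemma 4.** *If $\operatorname{rk}(m)\gtrsim m^\ell$, then $\operatorname{GKdim}B\ge\operatorname{GKdim}A+\ell$.*

*Proof.* Choose homogeneous $u_k\in U_1^m$ whose images form a $D$-basis of $\bar B_m$. The $\varphi(u_k)$ are left $A$-independent, because $\ker\varphi\subseteq J$. For every finite-dimensional subspace $V\subseteq A$ it follows that
$$\dim(V+\varphi(U_1))^{2m}\ge\operatorname{rk}(m)\dim V^m.\qquad∎$$

**Lemma 5.** *If $A$ is not split, then $\operatorname{rk}(m)\gtrsim m$.*

*Proof.* This is the standard argument for Ore extensions. Let $X=E_i$ or $F_i$, and suppose the powers of $X$ are $D$-dependent in $\bar B$. Take a homogeneous relation $X^k+a_1X^{k-1}+\dots=0$ of least degree $k\geq1$. Multiply it on the right by $a\in D$ and subtract its left multiple by $\sigma_i^k(a)$. By minimality, the coefficient of $X^{k-1}$ vanishes:
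$$(1+t+\dots+t^{k-1})X(b)+a_1b-\sigma_i(b)a_1=0,$$
where $t=q_{ii}^{\pm1}$ and $b=\sigma_i^{k-1}(a)$. So $X$ has the form (1). If $A$ is not split, the powers of some $X$ are therefore independent. ∎

Let $C$ be the centralizer of $D$ in $\bar B$, and let $Z$ be the center of $D$. Both are graded. The weight-zero part $Z_0$ of $Z$ is a field.

Central elements of nonzero weight can make elements of $C$ dependent over $D$. The next lemma shows that the Cartan generators make up for this loss.

**Lemma 6.** *Fix an integer $a\ge1$. Let $M_m\subseteq C\cap\bar B_{am}$ be graded $Z_0$-subspaces whose weights lie in $P$ and have norm at most $am$. If $\dim_{Z_0}M_m\gtrsim m^\ell$, then $\operatorname{rk}(m)\gtrsim m^\ell$.*

*Proof.* Let $\mathfrak h_1\subseteq\mathfrak h$ be the span of the weights of $Z$. Let $r=\dim\mathfrak h_1$, and let $\pi$ be the orthogonal projection onto $\mathfrak h_1$. Both $\pi(P)$ and $\pi(Q)$ are lattices of rank $r$. So the weights of $M_m$ have $O(m^r)$ projections. There are therefore $\gtrsim m^{\ell-r}$ homogeneous, $Z_0$-independent elements $v_k\in M_m$ whose weights all have the same projection.

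We claim that the $v_k$ are $D$-independent. Take a shortest relation $\sum a_kv_k=0$. We may assume that it is homogeneous and that $a_1=1$. Commuting it with an element of $D$ gives a shorter relation, so all $a_k$ lie in $Z$. Their weights lie in $\mathfrak h_1\cap\ker\pi=0$. Thus $a_k\in Z_0$, a contradiction.

Now choose $\gtrsim m^r$ elements $\beta\in Q$ with $K_\beta\in U_1^m$ and with distinct projections. Conjugation by a nonzero element of $Z$ of weight $\gamma$ acts on $DCK_\beta$ by the scalar $q^{-(\beta,\gamma)}$. These characters are distinct, so the sum of the spaces $DCK_\beta$ is direct. Hence the elements $v_kK_\beta\in\bar B_{(a+1)m}$ are $D$-independent, and there are $\gtrsim m^\ell$ of them. The claim follows because $\operatorname{rk}$ is nondecreasing. ∎

### A second action of $U$

Assume now that $A$ is split. Following the decoupling idea of [F2], put
$$\hat e_i=K_i^{-1}(E_i-e_i),\qquad \hat f_i=K_i^{-1}(F_i-f_i),\qquad \hat z_{ij}=K_i^{-1}K_j^{-1}z_{ij}.$$
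By (1), the family $y=(E_i-e_i,F_i-f_i)$ satisfies $y_Xa=\sigma_{|X|}(a)y_X$ for $a\in D$. Together with (5), this shows that $\hat e_i,\hat f_i,\hat z_{ij}$ lie in $C$.

By Lemma 1(b), $y$ satisfies the Serre relations and $r_{ij}(y)=\delta_{ij}K_i^2-z_{ij}$. On the other hand,
$$r_{ij}(y)=K_iK_j\,(q_{ij}^{-1}\hat e_i\hat f_j-\hat f_j\hat e_i).$$
Therefore
$$\hat f_j\hat e_i-q_{ij}^{-1}\hat e_i\hat f_j+\delta_{ij}=\hat z_{ij}\quad\text{in }\bar B.\tag{6}$$

Let $R$ be the **opposite** of the subalgebra of $\bar B$ generated by $C$ and $\kappa=K_{2\rho}$. Each $z_{ij}$ commutes with $C$. It also commutes with $\kappa$, since $z_{ij}\ne0$ implies $(2\rho,\alpha_i-\alpha_j)=0$. Hence $\hat z_{ij}$ has type $(\alpha_i,\alpha_j)$ in $R$.

By (6) and (S), the family $(\hat e,\hat f)$ is a system in $R$. We write $\triangleright$ for the resulting action. It preserves $C$ and $C\kappa$. It is $Z_0$-linear, because $Z_0$ is central of weight zero in $R$. The element $\kappa$ has type $(-\rho,-\rho)$ in $R$.

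Each $Z_0\otimes V(\nu)$ is a simple $Z_0\otimes U$-module. So if a submodule $M\subseteq R$ contains pairwise non-isomorphic modules $V(\nu^1),\dots,V(\nu^k)$, then
$$\dim_{Z_0}Z_0M\ge\dim V(\nu^1)+\dots+\dim V(\nu^k).\tag{7}$$

**Proposition 7.** *If some $\hat e_i$ or $\hat f_i$ is not nilpotent in $\bar B$, then $\operatorname{rk}(m)\gtrsim m^{d(\mathfrak g)}$. This hypothesis holds whenever $\tau_A\neq\mathrm{id}$.*

*Proof.* All products are taken in $R$. By Lemma 3, $W=U\triangleright\kappa\subseteq C\kappa$ is finite-dimensional and contains $\hat e_i\kappa$ and $\hat f_i\kappa$. By hypothesis, $W^m$ contains a nonzero vector of weight $\pm m\alpha_i$. So it contains some $V(\nu)$ with $|\nu|\ge m|\alpha_i|$.

It follows that $\max_j(\nu,\alpha_j)\gtrsim m$, and Weyl's dimension formula gives $\dim V(\nu)\gtrsim m^{d(\mathfrak g)}$. Write $Z_0W^m=M_m\kappa^m$ with $M_m\subseteq C$. Then (7) and Lemma 6 give the bound.

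If $\tau_A\ne\mathrm{id}$, then $z_{ii}=0$ for some $i$. With $t=q_{ii}^{-1}$, equation (6) reads $\hat e_i\hat f_i-t\hat f_i\hat e_i=-1$ in $R$. By induction,
$$\hat e_i^{\,m}\hat f_i-t^m\hat f_i\hat e_i^{\,m}=-(1+t+\dots+t^{m-1})\,\hat e_i^{\,m-1}.$$
So $\hat e_i^{\,m}=0$ would imply $\hat e_i^{\,m-1}=0$, and finally $1=0$. ∎

## 5. Proofs of Theorem 3 and Theorem 4(a), (b)

**Theorem 4(a)** follows from Proposition 7 and Lemma 4.

**Theorem 4(b).** By the same two results, all $\hat e_i,\hat f_i$ are nilpotent in $\bar B$. The algebra $D\rtimes U$ is an Ore localization of $A\rtimes U$, so $\varphi$ induces a homomorphism $\bar B\to\operatorname{Frac}B$. This homomorphism kills nilpotent elements. Hence $\varphi(E_i)=e_i$ and $\varphi(F_i)=f_i$, and the $E$–$F$ relation gives $\varphi(K_i^2)=z_{ii}$. ∎

**Theorem 3.** If (i) holds, Theorem 2(c) with $I_0=I$ gives a realization $\widetilde D$ of rank $[\Lambda:2Q]$ over $D$. This is (ii).

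If (i) fails, then $\operatorname{rk}(m)\gtrsim m$ for every realization of $A$ or of $D$, by Lemma 5 and Proposition 7. By Lemma 4 this excludes (iii). It also excludes (ii): for a realization of $D$ we have $\bar B\subseteq B$, and free submodules of a finitely generated module over an Ore domain have bounded rank.

It remains to deduce (iii) from (i) for a locally finite action. Let $Y\subset D$ be the span of $1$ and the $e_i,f_i,z_{ii}^{\pm1}$. Choose $0\ne s\in A$ with $sY\subseteq A$, and let $V\subseteq A$ be any finite-dimensional submodule containing $1$ and $sY$. By (1) and (5), $YV=VY$. Hence
$$s^m(V+Y)^m\subseteq s^mY^mV^m\subseteq s^{m-1}Y^{m-1}V^{m+1}\subseteq\dots\subseteq V^{2m}.$$
So the algebra $A'$ generated by $A$ and $Y$ has the same GK dimension as $A$. The image of $A\rtimes U$ in $\widetilde D$ is $\sum_{\beta\in\Lambda/2Q}A'K_\beta$. This is a finite $A'$-module, so it has that dimension too. ∎

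## 6. Proof of Theorem 4(c)

Let $\mathfrak g=\mathfrak{so}_{2n}$, with $\alpha_i=\epsilon_i-\epsilon_{i+1}$ for $i<n$ and $\alpha_n=\epsilon_{n-1}+\epsilon_n$. For a dominant weight $\nu=(\nu_1\ge\dots\ge\nu_{n-1}\ge|\nu_n|)$ put
$$w(\nu)=\nu_1-|\nu_n|.$$

**Lemma 8.** *(a) $\dim V(\nu)\ge c_n\,w(\nu)^{2n-2}$ for a constant $c_n>0$.*

*(b) If $V(\nu)$ contains a nonzero vector of weight $\mu$ killed by $E_1,\dots,E_{n-2}$, then $\mu_{n-1}-|\mu_n|\le2w(\nu)$.*

*Proof.* (a) Put $l_i=\nu_i+n-i$. Up to a constant, the dimension is $\prod_{i<j}(l_i^2-l_j^2)$, and each factor is a positive integer. We have $l_1^2-l_n^2\ge w(\nu)^2$. For $1<j<n$, the factors $l_1^2-l_j^2$ and $l_j^2-l_n^2$ have sum at least $w(\nu)^2$, so their product is at least $w(\nu)^2/2$.

(b) The statement concerns highest weights for the Levi subalgebra $\mathfrak l=\mathfrak{gl}_{n-1}\oplus\mathfrak{gl}_1$. It depends only on characters, so we may take $q=1$. By the symmetry $\epsilon_n\mapsto-\epsilon_n$ we may assume $\nu_n\ge0$.

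Put $\nu'=(\nu_n,\dots,\nu_n)$ and $\nu''=\nu-\nu'$. Then $V(\nu)\subseteq V(\nu')\otimes V(\nu'')$. So $\mu=\mu'+\mu''$, where $\mu'$ is an $\mathfrak l$-highest weight of $V(\nu')$ and $\mu''$ is a weight of $V(\nu'')$. Every coordinate of $\mu''$ has absolute value at most $\nu_1''=w(\nu)$.

As a $\mathfrak{gl}_n$-module, $V(\nu')$ is a quotient of the generalized Verma module $S\big((\wedge^2\mathbb C^n)^*\big)\otimes\mathbb C_{\nu'}$. The highest weights of $S(\wedge^2\mathbb C^n)$ have the form $(a,a,b,b,\dots)$ [GW]. So each $\mathfrak{gl}_n$-highest weight $\lambda$ of $V(\nu')$ has $\lambda_{n-1}=\lambda_n$. The interlacing rule for $\mathfrak{gl}_{n-1}\subset\mathfrak{gl}_n$ now gives $\mu'_{n-1}=\lambda_n\le\mu_n'$. Hence $\mu_{n-1}-\mu_n\le2w(\nu)$. ∎

Now let $\tau_A$ be as in Theorem 4(c). It is induced by the reflection $\theta:\epsilon_n\mapsto-\epsilon_n$. We work in the algebra $R$ of Section 4.

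The elements $\hat z_{i,\tau i}$ are units of $C$. Products of them and their inverses give units of type $(\lambda,\theta\lambda)$ for every $\lambda\in Q$. Taking $\lambda=-2(\epsilon_1+\dots+\epsilon_{n-1}\mp\epsilon_n)$, we get units $u_\pm\in C$ of weights $\pm4\epsilon_n$. By Lemma 3 they are killed by $E_1,\dots,E_{n-2}$, and
$$W=\mathbb C1+U\triangleright u_++U\triangleright u_-\subseteq C$$
is finite-dimensional.

Let $b$ be an integer bounding the absolute values of all coordinates of weights of $W$. Put
$$h(m)=\max\{w(\nu):V(\nu)\subseteq W^m\}.$$
Each highest weight of $W^{m+1}$ is a highest weight of $W^m$ plus a weight of $W$. Therefore
$$h(0)=0,\qquad h(m)\le h(m+1)\le h(m)+2b.\tag{8}$$

We claim that $h(m)\gtrsim m$. Since $u_+^m\ne0$, the module $W^m$ contains some $V(\nu)$ with $4m\le\nu_1\le bm$. Let $v$ be its highest weight vector, and put $j=\lfloor|\nu_n|/4\rfloor$. For a suitable sign, the nonzero vector $vu_\pm^j\in W^{m+j}$ has weight $\mu$ with
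$$|\mu_n|<4,\qquad \mu_{n-1}=\nu_{n-1}\ge|\nu_n|\ge4m-h(m).$$
This vector is killed by $E_1,\dots,E_{n-2}$. Apply Lemma 8(b) to a nonzero component of it in a simple summand. We get $2h(m+j)\ge4m-h(m)-4$, and so $3h((b+1)m)\ge4m-4$. This proves the claim.

By the claim and (8), the sequence $h(0),\dots,h(m)$ takes $\gtrsim m$ distinct values that are at least $h(m)/2$. So $W^m$ contains $\gtrsim m$ pairwise non-isomorphic simple modules, each of dimension $\gtrsim m^{2n-2}$ by Lemma 8(a). By (7),
$$\dim_{Z_0}Z_0W^m\gtrsim m^{2n-1}.$$
Lemmas 6 and 4 finish the proof. ∎

## 7. Quantum Euclidean spaces

### 7.1 An upper bound

**Lemma 9.** *Let $T$ be a module domain generated by homogeneous units $t_1^{\pm1},\dots,t_m^{\pm1}$ with $t_at_b\in q^{\mathbb Q}t_bt_a$. Suppose that $k$ of the $t_a$ are central of weight zero. Then $T$ has a realization that is a quotient of a quantum torus of rank at most $2m-k$.*

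*Proof.* In the proof of Theorem 2(a) the element $z$ is a monomial, so $e_i,f_i\in T$ by (3).

Let $G$ be the group of automorphisms of $T$ generated by the $\sigma_\beta$ ($\beta\in\Lambda$) and the $\operatorname{Ad}t_a$. Its elements scale each $t_a$ by a rational power of $q$ and fix $k$ of them. So $G$ is a finitely generated subgroup of $\mathbb Q^{m-k}$, hence free abelian of rank at most $m-k$.

Let $B\subseteq\operatorname{End}T$ be generated by $G$ and the left multiplications $\mathsf L(t)$, $t\in T$. It is a quotient of a quantum torus of rank at most $2m-k$. It contains all right multiplications, because $\mathsf R(t_a)=\mathsf L(t_a)(\operatorname{Ad}t_a)^{-1}$. So it contains $E_i=\mathsf L(e_i)-\mathsf R(e_i)\sigma_i$, and likewise $F_i$. The action of $T\rtimes U$ on $T$ is the required homomorphism. ∎

*Sharpness of Theorem 4(a) in type A.* Take the standard action of $U_q(\mathfrak{sl}_{n+1})$ on the quantum torus with $x_ax_b=qx_bx_a$ for $0\le a<b\le n$. Let $T$ be its degree-zero part. It is generated by the $n$ units $x_ax_0^{-1}$, whose weights are linearly independent. So $D=T$, each $z_{ii}$ is a scalar, and (5) forces $z_{ii}=0$. Lemma 9 gives a realization of dimension at most $2n=\operatorname{GKdim}T+d(\mathfrak{sl}_{n+1})$.

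### 7.2 The invariant of $\mathbb R^N_q$

Let $n=\lfloor N/2\rfloor$, let $(\epsilon_a,\epsilon_b)=\delta_{ab}$, and put $\varpi_a=\epsilon_1+\dots+\epsilon_a$. The simple roots are those of Section 6, except that $\alpha_n=\epsilon_n$ for odd $N$.

Rename the coordinates of [CFM, §3] as $x_a=x^{a-n-1}$ and $y_a=x^{n+1-a}$ for $1\le a\le n$, with $x_0=x^0$ for odd $N$. They span the vector representation and have weights $\epsilon_a$, $-\epsilon_a$ and $0$. Order them by
$$x_1<\dots<x_n<(x_0)<y_n<\dots<y_1.$$
The relations of $A=\mathbb R^N_q$ are $uv=qvu$ for $u<v$ with $(u,v)\ne(x_a,y_a)$, and
$$x_ay_a=p_{a-1}-qp_a,\qquad y_ax_a=p_{a-1}-q^{-1}p_a.\tag{9}$$
The first equation defines $p_{a-1}$ recursively, starting from $p_n=0$ for even $N$ and $p_n=x_0^2/(q^{1/2}+q^{-1/2})$ for odd $N$. Up to a scalar, $p_a$ is the element $r_{n-a}^2$ of [CFM].

The algebra $A$ is a noetherian domain with a basis of ordered monomials, so $\operatorname{GKdim}A=N$. The commutation rules of [CFM, §3] give the following types.

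| Element | Type |
|---|---|
| $p_a$ | $-(\varpi_a,\ \varpi_a)$ |
| $x_0$ ($N$ odd) | $-\frac12(\varpi_n,\ \varpi_n)$ |
| $x_n$ ($N$ even) | $-\frac12(\varpi_{n-1}-\epsilon_n,\ \varpi_{n-1}+\epsilon_n)$ |
| $y_n$ ($N$ even) | $-\frac12(\varpi_{n-1}+\epsilon_n,\ \varpi_{n-1}-\epsilon_n)$ |

The $N$ elements $x_1,\dots,x_n,(x_0),p_0,\dots,p_{n-1}$ commute up to powers of $q$. Let $T\subset D$ be generated by them and their inverses. By (9), $A\subseteq T$. So $T$ is $U$-stable, and $A$ is split by Theorem 2(a).

To compute $z_{ii}$, let $p\neq0$ have type $(-\lambda,-\lambda)$ with $2(\lambda,\alpha_i)=(\alpha_i,\alpha_i)$. Then $pe_i=q_{ii}^{-1}e_ip$ and $pf_i=q_{ii}f_ip$, so
$$z_{ii}p^2=p^2+q_{ii}^{-1}(e_ip)(f_ip)-(f_ip)(e_ip).\tag{10}$$
By (3), $e_ip$ and $f_ip$ are scalar multiples of $E_i(p)$ and $F_i(p)$.

**The nodes $i<n$.** Take $p=p_i$. By degree and weight, $E_i(p_i)\in\mathbb Cx_iy_{i+1}$ and $F_i(p_i)\in\mathbb Cx_{i+1}y_i$. By (9),
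$$\begin{aligned}q^{-2}(x_iy_{i+1})(x_{i+1}y_i)-(x_{i+1}y_i)(x_iy_{i+1})&=(x_iy_i)(y_{i+1}x_{i+1})-(y_ix_i)(x_{i+1}y_{i+1})\\&=(q-q^{-1})(p_{i-1}p_{i+1}-p_i^2).\end{aligned}$$
So (10) gives $z_{ii}=1-c+c\,p_{i-1}p_{i+1}p_i^{-2}$ for a scalar $c$. Both $z_{ii}$ and the last term have type $(\alpha_i,\alpha_i)$, and no nonzero scalar has this type. Hence $c=1$ and
$$z_{ii}=p_{i-1}p_{i+1}p_i^{-2}.$$

**The last node, $N$ odd.** Take $p=x_0$. Then $E_n(x_0)\in\mathbb Cx_n$ and $F_n(x_0)\in\mathbb Cy_n$, and
$$q^{-1}x_ny_n-y_nx_n=(q^{-1}-1)(p_{n-1}+p_n).$$
So $z_{nn}=1+c+c\,p_{n-1}p_n^{-1}$ for a scalar $c$. The same comparison of types gives $z_{nn}=-p_{n-1}p_n^{-1}$. Thus $\tau_A=\mathrm{id}$. The minus sign accounts for the imaginary constants in [CFM, Theorem 3].

**The last two nodes, $N$ even.** Apply (3) with $z=x_n$. It shows that $e_{n-1}$ and $f_n$ are nonzero multiples of $x_{n-1}x_n^{-1}$ and $y_{n-1}x_n^{-1}$. So $z_{n-1,n}=[e_{n-1},f_n]$ is a nonzero multiple of
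$$(q^{-1}x_{n-1}y_{n-1}-q\,y_{n-1}x_{n-1})\,x_n^{-2}=(q^{-1}-q)\,p_{n-2}\,x_n^{-2}.$$
With $z=y_n$, the same computation shows that $z_{n,n-1}$ is a nonzero multiple of $p_{n-2}y_n^{-2}$. Also $z_{ii}\ne0$ for $i\le n-2$. Thus $\tau_A$ fixes $1,\dots,n-2$ and exchanges $n-1$ and $n$.

### 7.3 Proof of Theorem 1

For odd $N$ we have $\tau_A=\mathrm{id}$, and the action is locally finite. Theorem 3 gives a realization of dimension $N$, which is minimal because $A\subseteq B$.

For $N=2n$, Theorem 4(c) shows that every realization has dimension at least $N+(2n-1)=2N-1$. The generator $p_0$ of $T$ is central of weight zero. So Lemma 9 gives a realization of $T$, and hence of $A$, that is a quotient of a quantum torus of rank at most $2N-1$. A proper quotient of a quantum torus has smaller GK dimension. By the lower bound, this realization is therefore a quantum torus of rank exactly $2N-1$. ∎

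Since $d(\mathfrak{so}_N)=N-2$ for odd $N$, Theorem 4(b) also gives a uniqueness statement for the homomorphism of [CFM, Theorem 3]. Every realization of $\mathbb R^N_q$ in a domain of GK dimension less than $2N-2$ takes the same values on $E_i$, $F_i$ and $K_i^2$.
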